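# Reaping numbers and π-character: an exact formula and the successor bound for all compact spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dow, Steprāns and Watson proved that every zero-dimensional compact space has a point whose π-character is at most the successor of the reaping number. We prove this for every compact Hausdorff space, and show that the least π-character is exactly the reaping number of the square:
$$\min_{x\in K}\pi\chi(x,K)=\mathfrak r(K\times K)\le \mathfrak r(K)^+ .$$
We compute $\mathfrak r(K\times L)$, which answers a question of Avilés, Langemets, Martín and Rueda Zoca. For general compact spaces, the hierarchy of reaping numbers extends from length $\omega$ to length $\omega+\omega$, and we determine all its possible values. We also show that the gap $\mathfrak r<\mathfrak r_\omega$ occurs in Boolean algebras of any prescribed degree of completeness.

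## 1. Introduction

Throughout, $K$ and $L$ are nonempty compact Hausdorff spaces without isolated points. (If there is an isolated point, all the invariants below equal 1.) A *family* in $K$ is a family of nonempty open sets. Maps between spaces are continuous, and distances in $\mathbb R^d$ are measured in the supremum norm.

A pair of disjoint closed sets *splits* an open set $U$ if both sets meet $U$. We use the following cardinals, all of which are infinite.

* $\mathfrak r_n(K)$, for $n\ge2$, is the least size of a family for which there are no $n$ pairwise disjoint closed sets such that each member of the family meets at least two of them. The *reaping number* is $\mathfrak r(K)=\mathfrak r_2(K)$.
* $\rho_d(K)$, for $d\ge1$, is the least size of a family $\mathcal U$ such that $\inf_{U\in\mathcal U}\operatorname{diam}f(U)=0$ for every $f:K\to\mathbb R^d$.
* $\mu(K)=\min_x\pi\chi(x,K)$ is the least size of a local π-base at a point. A local π-base at $x$ is a family with a member inside every neighbourhood of $x$.

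If $K$ is the Stone space of an atomless Boolean algebra $B$, then $\mathfrak r_n(K)$ is the number $\mathfrak r_n(B)=\mathfrak r_{n,2}(B)$ of [DSW]. Put $\mathfrak r_\omega(B)=\sup_n\mathfrak r_n(B)$.

### Previous results

* Balcar and Simon [BS1] proved that $\mathfrak r_\omega(B)$ is the least π-character of an ultrafilter on $B$. They also proved that $\mathfrak r(B)=\mathfrak r_\omega(B)$ when $B$ is homogeneous or complete.
* Dow, Steprāns and Watson [DSW] proved that $\mathfrak r_\omega(B)\le\mathfrak r(B)^+$, and constructed algebras with $\mathfrak r_n(B)<\mathfrak r_{n+1}(B)$. Thus their bound cannot be lowered. An example with $\mathfrak r<\mathfrak r_\omega$ was found independently in [BS2].
* Laflamme [L] proved the conjecture of [DSW] that $\mathfrak r_{m,n}(B)=\mathfrak r_{\lceil m/(n-1)\rceil}(B)$. So the two-parameter numbers of [DSW] reduce to the $\mathfrak r_n$.
* Avilés, Langemets, Martín and Rueda Zoca [ALMR] introduced $\mathfrak r(K)$ for arbitrary compact $K$. They showed that it equals the transfinite Daugavet index $\mathfrak{Dau}(C(K))$. For *zero-dimensional* $K,L$ they proved
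$$\max\{\mathfrak r(K),\mathfrak r(L)\}\le \mathfrak r(K\times L)\le\max\{\mathfrak r(K),\mathfrak r(L)\}^+.\tag{1}$$
In their introduction they state (1) in terms of $C(K)\widehat\otimes_\varepsilon C(L)=C(K\times L)$. They ask whether the successor is necessary, and whether the bound holds for more general Banach spaces.

### New results

**Theorem A.** *For every infinite cardinal $\lambda$, the following are equivalent.*

1. $\mu(K)>\lambda$.
2. $\mathfrak r(K\times K)>\lambda$.
3. *There is an integer $k$ with the following property. For every family $\mathcal U$ of size at most $\lambda$, there is a sequence of $\lambda$ pairs of disjoint closed sets such that each $U\in\mathcal U$ is split by all but at most $k$ of the pairs.*

*Consequently,*
$$\mu(K)=\mathfrak r(K\times K)\le\mathfrak r(K)^+.$$
*Moreover,*
$$\mathfrak r(K\times L)=\max\bigl\{\mathfrak r(K),\ \mathfrak r(L),\ \min\{\mu(K),\mu(L)\}\bigr\}.\tag{2}$$

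The successor theorem of [DSW] is the inequality $\mu(K)\le\mathfrak r(K)^+$ for zero-dimensional $K$. In that setting Theorem A also gives the identity $\mathfrak r_\omega(B)=\mathfrak r(B\oplus B)$, where $\oplus$ is the free product.

Theorem A shows that (1) holds without zero-dimensionality. It also shows that the successor in (1) is attained exactly when
$$\mathfrak r(K)=\mathfrak r(L)<\mu(K)=\mu(L).$$
This happens when $K=L$ is the Stone space of one of the examples of [DSW]. So the successor is necessary, and the bound of [ALMR] extends to $C(K)$ spaces over compacta of any dimension.

**Theorem B.** *We always have*
$$\mathfrak r_2\le\mathfrak r_3\le\cdots\le\rho_1\le\rho_2\le\cdots\le\mu .$$
*The possible values of this sequence are exactly the following, where $\kappa$ is any infinite cardinal:*

1. *all terms equal $\kappa$;*
2. *for some $n\ge2$, the terms up to and including $\mathfrak r_n$ equal $\kappa$, and the rest equal $\kappa^+$;*
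3. *for some $d\ge1$, the terms up to and including $\rho_d$ equal $\kappa$, and the rest equal $\kappa^+$.*

*Each possibility is realized by a contractible compact space.*

Case 3 cannot occur in a zero-dimensional space. It shows that the Balcar–Simon identity $\mu=\sup_n\mathfrak r_n$ fails in general. In particular, bounding all the $\mathfrak r_n$, as is done in [DSW], would not suffice to prove Theorem A.

Call a Boolean algebra *$\lambda$-complete* if every subset of size less than $\lambda$ has a supremum.

**Theorem C.** *Let $\kappa$ be an infinite cardinal.*

1. *Suppose that $\lambda$ is an infinite regular cardinal, $\kappa^{<\lambda}=\kappa$, and $n\ge2$. Then there is an atomless $\lambda$-complete field of sets $B$ with*
$$\mathfrak r(B)=\mathfrak r_n(B)=\kappa,\qquad \mathfrak r_{n+1}(B)=\mathfrak r_\omega(B)=\kappa^+.$$
2. *Let $B$ be atomless with $\mathfrak r(B)=\kappa$. If $B$ is $\kappa^+$-complete, or if $B$ is σ-complete and $\operatorname{cf}\kappa=\omega$, then $\mathfrak r_\omega(B)=\kappa$.*

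Thus, in ZFC, no fixed degree of completeness can replace completeness in the Balcar–Simon theorem. Under GCH, a σ-complete algebra with $\mathfrak r=\kappa<\mathfrak r_\omega$ exists if and only if $\operatorname{cf}\kappa>\omega$.

The $\kappa^+$-complete case of part 2 is essentially the argument of [BS1]. It is included to show that part 1 is sharp when $\kappa^{<\kappa}=\kappa$. Peterson [P] studies reaping numbers under operations on Boolean algebras. I have not been able to consult that paper, so I cannot exclude overlap with the zero-dimensional case of (2).

## 2. The two suprema

We call a family a *witness* for one of our invariants if it has the property in the definition of that invariant. Any family containing a witness is a witness.

**Lemma 1.** *The inequalities in Theorem B hold. Moreover, $\mu(K)=\sup_d\rho_d(K)$ and $\rho_1(K)=\sup_n\mathfrak r_n(K)$.*

*Proof.* Monotonicity in $n$ and in $d$ is clear. Given disjoint closed sets $E_1,\dots,E_n$, there is a real function equal to $i$ on $E_i$. This gives $\mathfrak r_n\le\rho_1$. A local π-base is a witness for every $\rho_d$, so $\rho_d\le\mu$.

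*The first supremum.* Let $\mathcal U$ be a union of witnesses of least size, one for each $\rho_d$. Suppose that $\mathcal U$ is not a local π-base at any point. Then for each $x$ there is $f_x:K\to[0,1]$ such that $f_x(x)=1$ and $f_x$ has a zero in every $U\in\mathcal U$. Finitely many of the sets $\{f_x>1/2\}$ cover $K$. The corresponding functions form a map $f:K\to\mathbb R^d$ with $\operatorname{diam}f(U)>1/2$ for all $U\in\mathcal U$. This is a contradiction, so $\mu\le\sup_d\rho_d$.

*The second supremum.* Now let $\mathcal U$ be a union of witnesses of least size, one for each $\mathfrak r_n$. Suppose that $|\mathcal U|<\rho_1$. Choose $f:K\to\mathbb R$ with $\operatorname{diam}f(U)>2$ for all $U\in\mathcal U$.

Let $\mathcal U'$ consist of the nonempty sets $U\cap f^{-1}(I)$, where $U\in\mathcal U$ and $I$ is an open rational interval. Since $|\mathcal U'|<\rho_1$, there are $g:K\to[-1/4,1/4]$ and $\delta\in(0,1/8)$ with $\operatorname{diam}g(U')>4\delta$ for all $U'\in\mathcal U'$. Put
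$$u=f+g,\qquad E_j=u^{-1}[j+\delta,\ j+1-\delta]\quad(j\in\mathbb Z).$$
The $E_j$ are disjoint and closed, and only finitely many are nonempty.

Let $x\in U\in\mathcal U$. Take $I\ni f(x)$ of length less than $\delta$, and take $y,y'\in U\cap f^{-1}(I)$ with $|g(y)-g(y')|>4\delta$. Then
$$3\delta<|u(y)-u(y')|<\tfrac12+\delta<1-2\delta.$$
Hence $u(y)$ and $u(y')$ are not both within $\delta$ of $\mathbb Z$. So $U\cap\bigcup_jE_j$ contains a point whose $u$-value is within $1/2$ of $f(x)$.

Applying this to two points of $U$ whose $f$-values differ by more than 2, we see that $U$ meets two different $E_j$. This contradicts the choice of $\mathcal U$. ∎

## 3. A rectangle lemma

The proof in [DSW] combines two clopen partitions by addition modulo a prime. The following finite lemma replaces that step.

Fix $d\ge1$. For $h\ge1$, put
$$m=2dh,\qquad D=8m+5,\qquad V=\{0,1,\dots,d(D+1)\}^d.$$
Define *$j$-trees*, which are subsets of $V^j$, by recursion. The only $0$-tree is $\{\emptyset\}$. A $(j+1)$-tree is a set
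$$\{s^\frown v_s,\ s^\frown v'_s: s\in S\},$$
where $S$ is a $j$-tree and $v_s,v_s'\in V$ satisfy $|v_s-v'_s|\ge D$.

An $h$-tree consists of $2^h$ points at mutual distance at least $D$. There are at most $|V|^{2^{h+1}}$ such trees.

**Lemma 2.** *If $h$ is large enough in terms of $d$, there are $A_0,A_1\subseteq V^h\times V^h\subseteq\mathbb Z^m$ at distance at least 3 from each other such that $S\times T$ meets both $A_0$ and $A_1$ for all $h$-trees $S,T$.*

*Proof.* We use random priorities, as in the random partitions of [CKR]. Give each point of $\mathbb Z^m$ a uniformly distributed priority in $[0,1]$ and a uniformly distributed colour in $\{0,1\}$, all independently. Almost surely the priorities are distinct.

Let $N^-(z)$ and $N^+(z)$ be the lattice balls about $z$ of radii $4m$ and $4m+2$. Put $z\in V^h\times V^h$ into $A_i$ if the point of highest priority in $N^+(z)$ lies in $N^-(z)$ and has colour $i$.

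Suppose that $z,z'\in A_0\cup A_1$ and $|z-z'|\le2$. Then $N^-(z)\subseteq N^+(z')$ and $N^-(z')\subseteq N^+(z)$. So the two points of highest priority coincide, and $z,z'$ lie in the same $A_i$. This proves the distance condition.

For each $z$ and $i$,
$$\Pr(z\in A_i)=\frac12\Bigl(\frac{8m+1}{8m+5}\Bigr)^m\ge\frac12\Bigl(1-\frac{4m}{8m+5}\Bigr)\ge\frac14 .$$
The $4^h$ points of $S\times T$ are at mutual distance at least $8m+5$, so their balls $N^+$ are disjoint. By independence, $S\times T$ misses $A_i$ with probability at most $(3/4)^{4^h}$. The probability that this happens for some $S,T,i$ is therefore at most
$$2\,|V|^{2^{h+2}}(3/4)^{4^h}.$$
For fixed $d$, the number $|V|$ is polynomial in $h$, so this bound tends to $0$. ∎

Let $C_i\subseteq\mathbb R^m$ be the set of points at distance at most 1 from $A_i$. The sets $C_0,C_1$ are closed and disjoint.

## 4. Proof of Theorem A

### Branching maps

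Suppose that $\mu(K)>\lambda\ge\omega$. Then all sufficiently large $d$ have the following property:

> $(*)$ For every family $\mathcal U$ of size at most $\lambda$, there is $f:K\to[0,d]^d$ with $\operatorname{diam}f(U)>1$ for all $U\in\mathcal U$.

Indeed, $(*)$ is preserved when $d$ increases. If it failed for every $d$, take the union of one counterexample for each $d$. This family has size at most $\lambda$. By rescaling, translating and adding zero coordinates, we see that it is a witness for every $\rho_e$. This contradicts Lemma 1.

Fix $d$ satisfying $(*)$, and fix $h,D,V,A_i,C_i$ as in Section 3. For $F:K\to\mathbb R^{dj}$ and $z\in V^j$, write
$$O(F,z)=\{x\in K:|F(x)-z|<1\}.$$
Say that $F$ *branches on* $U$ if there is a $j$-tree $S$ such that $U$ meets $O(F,z)$ for every $z\in S$.

**Lemma 3.** *For every family $\mathcal U$ of size at most $\lambda$, some $F:K\to\mathbb R^{dh}$ branches on every member of $\mathcal U$.*

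*Proof.* Start with the map to $\mathbb R^0$. Suppose that $F:K\to\mathbb R^{dj}$ branches on every member of $\mathcal U$. Apply $(*)$ to the nonempty sets $U\cap O(F,s)$, where $U\in\mathcal U$ and $s\in V^j$. Let $f$ be the resulting map, and put $g=(D+1)f$.

Each of these sets contains two points whose $g$-values are more than $D+1$ apart. Rounding these values to nearest lattice points gives $v,v'\in V$ with $|v-v'|\ge D$ such that the set meets both $O(g,v)$ and $O(g,v')$. Thus $(F,g)$ branches on every member of $\mathcal U$. After $h$ steps we are done. ∎

### The product formula

Assume, without loss of generality, that $\mu(L)\le\mu(K)$. The right side of (2) is then $\max\{\mathfrak r(K),\mu(L)\}$.

*Upper bound.* Let $\mathcal U$ be a witness for $\mathfrak r(K)$, and let $\mathcal W$ be a local π-base at $y\in L$. We show that the sets $U\times W$, for $U\in\mathcal U$ and $W\in\mathcal W$, form a witness for $\mathfrak r(K\times L)$.

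Let $E_0,E_1\subseteq K\times L$ be disjoint and closed. Their sections at $y$ have open neighbourhoods $G_0,G_1\subseteq K$ with disjoint closures. By compactness, $y$ has a neighbourhood $N$ such that $E_i\cap(K\times N)\subseteq G_i\times N$ for both $i$. Choose $U\in\mathcal U$ missing some $\overline{G_i}$, and choose $W\in\mathcal W$ inside $N$. Then $U\times W$ misses $E_i$.

*Lower bound.* Projecting open sets to $K$ and pulling closed sets back gives $\mathfrak r(K\times L)\ge\mathfrak r(K)\ge\omega$.

Now let $\omega\le\lambda<\mu(L)$, and consider a family of size at most $\lambda$ in $K\times L$. Shrink its members to rectangles $U\times W$. Choose $d$ satisfying $(*)$ for both $K$ and $L$. By Lemma 3 there are $F:K\to\mathbb R^{dh}$ branching on all the sets $U$, and $G:L\to\mathbb R^{dh}$ branching on all the sets $W$. By Lemma 2, the disjoint closed sets
$$\{(x,y):(F(x),G(y))\in C_i\},\qquad i=0,1,$$
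split every $U\times W$. So $\mathfrak r(K\times L)>\lambda$.

This proves (2). Taking $L=K$ gives $\mu(K)=\mathfrak r(K\times K)$, and hence the equivalence of conditions 1 and 2.

### Condition 1 implies condition 3

As in [DSW], we build a transfinite sequence of maps and combine each term with one final term.

Let $|\mathcal U|\le\lambda$. We choose $F_\alpha:K\to\mathbb R^{dh}$ recursively for $\alpha\le\lambda$. Let $\mathcal U_\alpha$ consist of the nonempty intersections of a member of $\mathcal U$ with finitely many (possibly no) sets $O(F_\beta,z)$, where $\beta<\alpha$ and $z\in V^h$. Then $|\mathcal U_\alpha|\le\lambda$. By Lemma 3, choose $F_\alpha$ branching on every member of $\mathcal U_\alpha$.

For $\alpha<\lambda$, define disjoint closed sets
$$E_i^\alpha=\{x:(F_\alpha(x),F_\lambda(x))\in C_i\},\qquad i=0,1.$$
Let $M=|V^h|$. We claim that, for each $U\in\mathcal U$ and each $i$, fewer than $M$ of the sets $E^\alpha_i$ miss $U$. This gives condition 3 with $k=2M$.

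Suppose that $U$ misses $E_i^{\alpha_j}$ for indices $\alpha_0<\dots<\alpha_{M-1}$. Put $U_0=U$. As long as $\{z_j:j<l\}$ contains no $h$-tree, choose $z_l\in V^h$ outside this set such that
$$U_{l+1}=U_l\cap O(F_{\alpha_l},z_l)\ne\emptyset.$$
This is possible because $U_l\in\mathcal U_{\alpha_l}$, so $F_{\alpha_l}$ branches on $U_l$. Since $V^h$ contains an $h$-tree, the process stops at some $l\le M$, with an $h$-tree $S\subseteq\{z_j:j<l\}$.

The map $F_\lambda$ branches on $U_l$, say with tree $T$. By Lemma 2 there is $(z_j,w)\in(S\times T)\cap A_i$. Choose $x\in U_l\cap O(F_\lambda,w)$. Then $(F_{\alpha_j}(x),F_\lambda(x))$ is within distance 1 of $(z_j,w)$. Hence $x\in U\cap E_i^{\alpha_j}$, a contradiction.

### Condition 3 implies condition 1

Given a family $\mathcal U$ of size at most $\lambda$, take $k+1$ of the pairs supplied by condition 3, and a Urysohn function for each pair. The resulting map $f:K\to\mathbb R^{k+1}$ has $\operatorname{diam}f(U)\ge1$ for all $U\in\mathcal U$. Thus $\lambda<\rho_{k+1}(K)\le\mu(K)$.

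### The successor bound

Let $\mathcal U$ be a witness for $\mathfrak r(K)$ of size $\kappa=\mathfrak r(K)$. If $\mu(K)>\kappa^+$, apply condition 3 to $\mathcal U$ with $\lambda=\kappa^+$. At most $\kappa$ of the $\kappa^+$ pairs fail to split some member of $\mathcal U$. So some pair splits every member, a contradiction. This completes the proof of Theorem A. ∎

## 5. Forking sets

Let $Y$ be a finite or countable set, and let $\Gamma$ be a nonempty set of two-element subsets of $Y$, called *edges*. Let $C$ be a set of ordinals.

A set $S\subseteq Y^C$ *forks at* $\alpha\in C$ if, for every $x\in S$, there is $y\in S$ such that $y$ agrees with $x$ on $C\cap\alpha$ and $\{x(\alpha),y(\alpha)\}\in\Gamma$. The set $S$ is *forking* if it is nonempty and forks at every $\alpha\in C$.

We do not require $S$ to be closed under limits of initial segments. This allows a partition theorem for arbitrary colourings at arbitrary heights. Its finite case is in [DSW].

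**Lemma 4.** *Let $Y=\{0,\dots,n\}$, with all pairs as edges. For every set of ordinals $C$, every colouring of $Y^C$ with $n$ colours is constant on a forking set $S$. If $C$ is infinite, we may take $|S|\le|C|$.*

*Proof.* We may assume that $C$ is an ordinal $\gamma$. Call a sequence $s\in Y^\beta$, where $\beta\le\gamma$, *$i$-good* if some nonempty set $S_{s,i}\subseteq Y^\gamma$ of extensions of $s$ has colour $i$ and forks at every $\alpha\in[\beta,\gamma)$. Call $s$ *good* if it is $i$-good for some $i$.

Every sequence of length $\gamma$ is good. If two immediate successors of $t$ are $i$-good, then $t$ is $i$-good. So if $t$ is not good and $i$ is a colour, at most $n-1$ immediate successors of $t$ are good for a colour other than $i$. This gives:

> $(\dagger)$ If $t$ is not good and $i$ is a colour, then at least two immediate successors of $t$ are each either $i$-good or not good.

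Suppose that the empty sequence is not good. Let $N$ be the set of sequences with no good initial segment, counting the sequence itself. An *exit* is a good sequence all of whose proper initial segments lie in $N$.

For $t\in N$, let $c(t)$ be the set of colours $i$ such that some $i$-good exit extends $t$. This set is nonempty: extend $t$ to length $\gamma$ and take the shortest good initial segment. Also, $c(t)$ can only shrink when $t$ is extended. So there are $s\in N$ and a colour $i$ such that $i\in c(t)$ for every $t\in N$ extending $s$.

Let $S$ be the union of the sets $S_{e,i}$ over all $i$-good exits $e$ extending $s$. It is nonempty and has colour $i$. We check that it forks at every $\alpha$ with $\operatorname{length}(s)\le\alpha<\gamma$.

Let $x\in S_{e,i}$. If $\alpha\ge\operatorname{length}(e)$, use the forking of $S_{e,i}$. Otherwise $t=x{\restriction}\alpha$ lies in $N$ and extends $s$. By $(\dagger)$, it has an immediate successor $t'\ne x{\restriction}(\alpha+1)$ which is either an $i$-good exit or a member of $N$. In both cases some $i$-good exit extends $t'$. Hence some member of $S$ extends $t'$, as required.

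Thus $s$ is good, a contradiction. So the empty sequence is good, which gives a monochromatic forking set. For the size bound, take one of its points and close off, in $\omega$ steps, under a choice of fork at each $\alpha\in C$. ∎

The next lemma is a form of Gromov's Borsuk–Ulam theorem for binary trees [G]. We include the proof.

**Lemma 5.** *Let $Y=-Y$ be a countable dense subset of the Euclidean sphere $\mathbb S^d$, with the antipodal pairs as edges. Let $C$ be finite, let $\varphi:(\mathbb S^d)^C\to\mathbb R^d$ be continuous, and let $\varepsilon>0$. Then there is a finite forking set $S\subseteq Y^C$ with $\operatorname{diam}\varphi(S)<\varepsilon$.*

*Proof.* We may assume $h=|C|\ge1$. Let $M$ be the space of labellings $\ell$ of the non-root nodes of the binary tree $2^{\le h}$ by points of $\mathbb S^d$, with siblings receiving antipodal labels. Thus $M\cong(\mathbb S^d)^{2^h-1}$. For $s\in2^h$, write
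$$\ell[s]=(\ell(s{\restriction}1),\dots,\ell(s{\restriction}h)).$$

The automorphism group $G$ of the rooted tree has order $2^{2^h-1}$. It acts freely on $M$, because every nonidentity automorphism exchanges the children of some node that it fixes. It also acts linearly on
$$W=(\mathbb R^d)^{2^h}/\{\text{constant functions}\},$$
and $\dim W=\dim M$. The map $\Phi_\varphi:M\to W$ that sends $\ell$ to the class of $(\varphi(\ell[s]))_{s\in2^h}$ is equivariant. It therefore defines a section of the vector bundle $(M\times W)/G$ over the closed manifold $M/G$.

Let $p:\mathbb S^d\to\mathbb R^d$ forget the last coordinate, and consider $\varphi_0(y_1,\dots,y_h)=\sum_jp(y_j)$. Then $\Phi_{\varphi_0}$ is the map $\ell\mapsto(p(\ell(t^\frown0)))_{t\in2^{<h}}$ followed by the linear map
$$(v_t)_{t\in 2^{<h}}\longmapsto\Bigl(\sum_{j<h}(-1)^{s(j)}v_{s\restriction j}\Bigr)_{s\in2^h}\in W.$$
This linear map is an isomorphism, since the Haar functions together with the constant function form an orthogonal basis of $\mathbb R^{2^h}$.

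So the zeros of $\Phi_{\varphi_0}$ are the labellings that use only the two poles. They are nondegenerate, and there are $|G|$ of them, so they form one orbit. The bundle thus has a section with exactly one zero, which is transverse. Its mod 2 Euler number is therefore 1, and every continuous section has a zero.

A zero of $\Phi_\varphi$ is a labelling $\ell$ for which $\varphi(\ell[s])$ does not depend on $s$. Perturb the labels slightly into $Y$, keeping siblings antipodal, and take $S=\{\ell[s]:s\in2^h\}$. ∎

The last lemma adapts the density argument of [DSW] to infinite supports. Allowing only finitely many deviations from a default branch is what handles forking sets that are not closed.

**Lemma 6.** *Let $\kappa,\lambda$ be infinite cardinals with $\kappa^{<\lambda}=\kappa$. There are forking sets $T_\xi\subseteq Y^{\kappa^+}$, for $\xi<\kappa$, with the following property. Whenever $C\subseteq\kappa^+$ and $S\subseteq Y^C$ both have size less than $\lambda$, and $S$ is forking, there are $\kappa$ many $\xi$ with*
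$$\{x{\restriction}C:x\in T_\xi\}\subseteq S.$$

*Proof.* A *rule at* $\alpha<\kappa^+$ consists of a set $J\subseteq\alpha$ of size less than $\lambda$ and a function from $Y^J$ to ordered edges that is constant outside a set of size less than $\lambda$. There are at most $\kappa$ rules at each $\alpha$.

We use the Engelking–Karłowicz theorem [EK]: if $\kappa^{<\lambda}=\kappa$, there are $\kappa$ functions from $2^\kappa$ to $\kappa$ such that every partial function from $2^\kappa$ to $\kappa$ of size less than $\lambda$ is contained in one of them. It gives sequences $(R^\xi_\alpha)_{\alpha<\kappa^+}$ of rules, for $\xi<\kappa$, such that every assignment of rules to fewer than $\lambda$ coordinates occurs in one of the sequences. We repeat each sequence $\kappa$ times.

Fix $\xi$. Each finite set $e\subseteq\kappa^+$ determines $x_e\in Y^{\kappa^+}$ by recursion. At stage $\alpha$, apply $R^\xi_\alpha$ to the values already defined, obtaining an ordered edge $(p,q)$. Set $x_e(\alpha)=q$ if $\alpha\in e$, and $x_e(\alpha)=p$ otherwise. Let $T_\xi$ be the set of all the $x_e$. Comparing $e$ with $e\mathbin\triangle\{\alpha\}$ shows that $T_\xi$ forks at $\alpha$.

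Now let $C,S$ be given, and well-order $S$. Suppose that $\alpha\in C$ and that $s\in Y^{C\cap\alpha}$ extends to a member of $S$. Let $b(s)$ be the first such member. Choose $b'(s)\in S$ extending $s$ such that $(b(s)(\alpha),b'(s)(\alpha))$ is an ordered edge. Let $R_\alpha$ send each such $s$ to this edge, and all other elements of $Y^{C\cap\alpha}$ to a fixed ordered edge. Then $R_\alpha$ is a rule at $\alpha$.

For $\kappa$ many $\xi$ we have $R_\alpha^\xi=R_\alpha$ for all $\alpha\in C$. Fix such a $\xi$, and let $x=x_e\in T_\xi$. List $e\cap C$ as $\alpha_1<\dots<\alpha_k$, and put $\alpha_{k+1}=\kappa^+$. Let $y_0$ be the first member of $S$. For $1\le j\le k$, let $y_j$ be the first member of $S$ that agrees with $x$ on $C\cap(\alpha_j+1)$.

We show by induction on $j$ that $y_j$ exists and agrees with $x$ on $C\cap\alpha_{j+1}$. Suppose that $y_j$ exists, and consider in increasing order the $\alpha\in C\cap\alpha_{j+1}$ above $\alpha_j$ (all of them if $j=0$). Inductively $y_j$ extends $s=x{\restriction}(C\cap\alpha)$. So $b(s)=y_j$ by minimality, and $x(\alpha)=y_j(\alpha)$. If $j<k$, then at $\alpha=\alpha_{j+1}$ we have $x(\alpha)=b'(s)(\alpha)$, so $y_{j+1}$ exists.

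Finally, $x{\restriction}C=y_k\in S$. ∎

## 6. Proof of Theorem B

By Theorem A, the sequence takes at most two values, and they are consecutive cardinals. By Lemma 1, the larger value cannot first occur at $\rho_1$ or at $\mu$. So only the listed cases are possible.

Case 1 is realized by $[0,1]^\kappa$. This space has weight $\kappa$, and fewer than $\kappa$ basic open sets can be split using a coordinate on which none of them depends.

For the other two cases, use the following data.

* In case 2, let $Y=\{0,\dots,n\}$, with all pairs as edges, and let $Q=[0,n]$.
* In case 3, let $Y\subseteq\mathbb S^d$ and its edges be as in Lemma 5, and let $Q=[-1,1]^{d+1}$.

Take the sets $T_\xi$ from Lemma 6 with $\lambda=\omega$. Let $e_\xi\in[0,1]^\kappa$ be the $\xi$-th unit vector, and define
$$Z=[0,1]^\kappa\times Q^{\kappa^+},\qquad X_\xi=\{e_\xi\}\times\overline{T_\xi},\qquad X=\overline{\bigcup_{\xi<\kappa}X_\xi}\subseteq Z,$$
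$$K=(Z\times\{0\})\cup(X\times[0,1]).$$
The compact space $K$ deformation retracts onto the convex set $Z\times\{0\}$. So it is contractible, and it has no isolated points. Each $X_\xi$ is open in $X$.

*Lower bound.* The points $(p,x,t)\in K$ for which either $t=0$, or $p=e_\xi$ and $x\in T_\xi$ for some $\xi$, are dense in $K$. Given a family of size at most $\kappa$, choose in each member such a point, together with a basic neighbourhood contained in that member. Choose $\alpha<\kappa^+$ above all the $Q$-coordinates on which these neighbourhoods depend.

On each of the neighbourhoods, the function $(p,x,t)\mapsto x(\alpha)$ takes both values of some edge. If the chosen point has $t=0$, this is because $x(\alpha)$ can be changed freely. Otherwise it is because $T_\xi$ forks at $\alpha$. Hence $\mathfrak r_{n+1}(K)>\kappa$ in case 2, and $\rho_{d+1}(K)>\kappa$ in case 3.

*Upper bound.* Consider the $\kappa$ open sets
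$$W_{\xi,j}=X_\xi\times(1-1/j,\,1],\qquad \xi<\kappa,\ j\ge1.$$
Let $f$ map $K$ into a Euclidean space, and let $\varepsilon>0$. Extend $f$ to $Z\times[0,1]$ by Tietze's theorem. By uniform continuity, there are a finite $C\subseteq\kappa^+$, a continuous function $\varphi$ on $Q^C$, and $j\ge1$ such that, for all but finitely many $\xi$,
$$|f(e_\xi,x,t)-\varphi(x{\restriction}C)|<\varepsilon\qquad\text{for all }(e_\xi,x,t)\in W_{\xi,j}.\tag{3}$$
Here one can take $\varphi(u)=f(0,\tilde u,1)$, where $\tilde u$ extends $u$ by zeros.

For each finite forking set $S\subseteq Y^C$, Lemma 6 gives a $\xi$ satisfying (3) such that $T_\xi$ projects into $S$. Since $S$ is finite, $\overline{T_\xi}$ also projects into $S$.

In case 3, let $f:K\to\mathbb R^d$ be arbitrary, and take $S$ from Lemma 5. Then $\operatorname{diam}f(W_{\xi,j})\le3\varepsilon$. Thus $\rho_d(K)\le\kappa$.

In case 2, let $E_1,\dots,E_n\subseteq K$ be disjoint and closed. Take $f:K\to\mathbb R$ equal to $i$ on $E_i$, and take $\varepsilon=1/4$. Colour $u\in Y^C$ by the unique $i\in\{1,\dots,n\}$ with $|\varphi(u)-i|<1/4$ if there is one, and by $1$ otherwise. Take a monochromatic $S$ from Lemma 4. By (3), $W_{\xi,j}$ meets at most one $E_i$. Thus $\mathfrak r_n(K)\le\kappa$.

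In both cases $\mathfrak r(K)\le\kappa<\mu(K)\le\mathfrak r(K)^+$. So $\mathfrak r(K)=\kappa$ and $\mu(K)=\kappa^+$, and all terms have the stated values. ∎

## 7. Proof of Theorem C

### Part 1

The hypothesis implies $\lambda\le\kappa$. Let $Y=\{0,\dots,n\}$, with all pairs as edges. Take the sets $T_\xi$ from Lemma 6, and put $X=\{(\xi,x):\xi<\kappa,\ x\in T_\xi\}$. Let $B$ consist of the sets
$$\{(\xi,x)\in X:x{\restriction}C\in H_\xi\},$$
where $C\subseteq\kappa^+$ has size less than $\lambda$, each $H_\xi\subseteq Y^C$, and all but fewer than $\lambda$ of the $H_\xi$ equal one set $H$. We call $C$ a *support* of this set, and the indices $\xi$ with $H_\xi\ne H$ *exceptional*. Since $\lambda$ is regular, $B$ is a $\lambda$-complete field of sets.

Given at most $\kappa$ nonempty members of $B$, choose a support for each, and choose $\alpha<\kappa^+$ above all these supports. Partition $X$ into $n+1$ pieces according to $x(\alpha)$. Since every $T_\xi$ forks at $\alpha$, each given member meets two pieces. Thus $B$ is atomless and $\mathfrak r_{n+1}(B)>\kappa$.

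Now let $b_1,\dots,b_n\in B$ partition $X$. Represent them with a common support $C$, and let $H^1,\dots,H^n$ be the corresponding sets $H$. Colour $u\in Y^C$ by the least $i$ with $u\in H^i$, or by $1$ if there is none. Lemma 4 gives a forking set $S$ of one colour $i$, with $|S|<\lambda$.

By Lemma 6 there is a $\xi$, exceptional for none of $b_1,\dots,b_n$, such that $T_\xi$ projects into $S$. For $x\in T_\xi$, the restriction $x{\restriction}C$ lies in exactly one of $H^1,\dots,H^n$, and that set must be $H^i$. Hence $\{\xi\}\times T_\xi\subseteq b_i$.

The $\kappa$ sets $\{\xi\}\times T_\xi$ belong to $B$, so $\mathfrak r_n(B)\le\kappa$. The stated values now follow from $\mathfrak r_\omega(B)\le\mathfrak r(B)^+$.

### Part 2

Say that $b$ *splits* $a$ if both $a\wedge b$ and $a-b$ are nonzero. Suppose that $\mathfrak r(B)=\kappa<\mathfrak r_n(B)$ for some $n$. In each case we show that any $\kappa$ nonzero elements are split by a single element, which is a contradiction.

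*Case 1: $B$ is $\kappa^+$-complete.* First, every $b\ne0$ has a nonzero $c\le b$ with $\mathfrak r(B{\restriction}c)>\kappa$. Otherwise, for each nonzero $c\le b$ choose a witness $A_c$ for $\mathfrak r(B{\restriction}c)\le\kappa$, and close $\{b\}$ under $c\mapsto A_c$. The resulting set has size at most $\kappa$. Given a finite partition of unity, we can descend in this set, deciding one piece at a time, until we reach an element below a piece. This contradicts $\mathfrak r_n(B)>\kappa$.

Given nonzero $a_\xi$ for $\xi<\kappa$, choose nonzero $c_\xi\le a_\xi$ with $\mathfrak r(B{\restriction}c_\xi)>\kappa$. The elements $c'_\eta=c_\eta-\bigvee_{\zeta<\eta}c_\zeta$ are disjoint, and each $a_\xi$ meets one of them. Choose $b_\eta\le c'_\eta$ splitting every nonzero $a_\xi\wedge c'_\eta$. Then $\bigvee_\eta b_\eta$ splits every $a_\xi$.

*Case 2: $B$ is σ-complete and $\operatorname{cf}\kappa=\omega$.* By Case 1 we may assume $\kappa>\omega$.

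**Claim.** *If $A'\subseteq A\subseteq B\setminus\{0\}$, $|A'|<\kappa$ and $|A|\le\kappa$, then some $e\in B$ meets every member of $A'$ and lies above no member of $A$.*

To prove the claim, let $\nu=|A'|+\omega$, so that $\nu^+<\kappa$. Since $\nu<\mathfrak r(B)$, repeated splitting gives partitions of unity $(p^\alpha_j)_{j<n}$, for $\alpha<\nu^+$, with the following property: each $p_j^\alpha$ meets every nonzero element of the subalgebra generated by $A'$ and the earlier partitions.

Since $\mathfrak r_n(B)>\kappa$, there is a partition of unity $(q_j)_{j<n}$ such that no $q_j$ lies above a nonzero element of the subalgebra generated by $A$ and all the $p^\alpha_l$. Put
$$e_\alpha=\bigvee_{j<n}(p_j^\alpha\wedge q_j).$$
For $a\in A$, some $a\wedge p_j^\alpha$ is nonzero, and hence is not below $q_j$. So $a\not\le e_\alpha$.

If some $a\in A'$ missed $e_{\alpha_j}$ for indices $\alpha_0<\dots<\alpha_{n-1}$, then the nonzero element $a\wedge\bigwedge_{j<n}p_j^{\alpha_j}$ would miss every $q_j$, which is impossible. So all but at most $\nu$ of the $e_\alpha$ meet every member of $A'$. This proves the claim.

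Now let $A=\bigcup_{k<\omega}A_k$ be a set of nonzero elements with each $|A_k|<\kappa$. Put $u_0=1$. Given $u_k$ meeting every member of $A$, apply the claim to
$$\{a\wedge u_k:a\in A_k\}\subseteq\{a\wedge u_k:a\in A\}.$$
Intersecting the resulting element with $u_k$, we obtain $e_k\le u_k$ such that $e_k$ meets every member of $A_k$, and $u_{k+1}=u_k-e_k$ still meets every member of $A$.

Since $|A_k|<\mathfrak r(B)$, some $b_k\le e_k$ splits $a\wedge e_k$ for all $a\in A_k$. The $e_k$ are disjoint, so $\bigvee_kb_k$ splits every member of $A$. ∎
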